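\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\def\h{\widehat}

\title{Double Casoratians and blow-up in the supercritical regime of the nonlocal discrete nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The defocusing reverse-space discrete nonlinear Schr\"odinger equation has an invariant regime $|Q_0|>1$ which contains none of the double Casoratian solutions of Deng, Lou and Zhang. By weakening their reduction constraint we obtain double Casoratians of every order in this regime. Their central determinant vanishes at an explicitly given rate, which is at least $2/\pi$ per unit time, and every zero is a singular time. We then prove that collapse is not special to exact solutions: every initial datum with $Q_n\to0$, $|Q_0|>1$ and $Q_nQ_{-n}^*\neq1$ for all $n$ blows up in both directions of time, and the lifespan has an explicit bound. For even data this is also a blow-up theorem for the classical defocusing equation.
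\begin{description}
\item[MSC:] 35Q51, 35Q55, 37K60
\item[Keywords:] nonlocal discrete nonlinear Schr\"odinger equation, reduction, double Casoratian solutions, blow-up
\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

Since the work of Ablowitz and Musslimani \cite{AM13,AM14}, the nonlocal discrete nonlinear Schr\"odinger (NLS) equation has been solved by several methods, among them inverse scattering \cite{GMS,ALM,XX}. Deng, Lou and Zhang \cite{DLZ} obtained its double Casoratian solutions by bilinearising the unreduced system and then constraining the entries of the determinants. Their approach has been extended to shifted reductions \cite{LWZ} and to nonzero backgrounds \cite{DCCZ}.

Many solutions of nonlocal equations are singular. For the continuous nonlocal NLS equation, blow-up and continuation past it are studied in \cite{Genoud,RS}. For the classical defocusing lattice, explicit solutions which blow up from a site of amplitude larger than one were recently given in \cite{HKMMP}, together with a conditional result for general data (see also \cite{Hennig} and Sec.\ref{sec-4-3}). We know of no theorem which decides the question for all localized data in an invariant regime of large amplitude.

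In this paper we give such a theorem for the defocusing reverse-space equation with $|Q_0|>1$. We show that the reduction of \cite{DLZ} misses this regime, and we enlarge it so that the regime is reached (Theorem \ref{th-red}). We count the collapses of the resulting solutions, for any order and with Jordan blocks allowed (Theorem \ref{th-count}). Finally we prove blow-up for general localized data, with no assumption on the scattering data (Theorem \ref{th-blow}). The last two results both come from a positivity which is present when $|Q_0|>1$.

The paper is arranged in the following way. Sec.\ref{sec-2} recalls the equation and its Lax pair. Sec.\ref{sec-3} treats the double Casoratians and Sec.\ref{sec-4} treats general initial data. Conclusions are drawn in Sec.\ref{sec-5}, and the counting theorem is proved in the Appendix.

\section{The reverse-space discrete NLS equation}\label{sec-2}

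Put $z=\lambda^2$, $\omega(z)=z-2+z^{-1}$ and $\rho_n=1-Q_nR_n$. The Ablowitz-Ladik Lax pair \cite{AL} for $\Theta_n=(\theta_{1,n},\theta_{2,n})^T$ is
\begin{subequations}\label{lax}
\begin{align}
&\Theta_{n+1}=M_n\Theta_n, &&M_n=\begin{pmatrix}\lambda&Q_n\\ R_n&1/\lambda\end{pmatrix},\label{lax-n}\\
&i\Theta_{n,t}=W_n\Theta_n, &&W_n=\begin{pmatrix}\omega/2-Q_nR_{n-1}&\lambda Q_n-Q_{n-1}/\lambda\\ \lambda R_{n-1}-R_n/\lambda&-\omega/2+R_nQ_{n-1}\end{pmatrix}.\label{lax-t}
\end{align}
\end{subequations}
Its compatibility condition $iM_{n,t}=W_{n+1}M_n-M_nW_n$ is the before-reduction system
\begin{equation}\label{sys}
iQ_{n,t}=\rho_n(Q_{n+1}+Q_{n-1})-2Q_n,\qquad iR_{n,t}=-\rho_n(R_{n+1}+R_{n-1})+2R_n .
\end{equation}
With $*$ denoting complex conjugation, the reduction $R_n=\delta Q_{-n}^*$, $\delta=\pm1$, gives
\begin{equation}\label{snls}
iQ_{n,t}=Q_{n+1}+Q_{n-1}-2Q_n-\delta Q_nQ_{-n}^*(Q_{n+1}+Q_{n-1}).
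\end{equation}
Even solutions of \eqref{snls} solve the classical discrete NLS equation, in which $R_n=\delta Q_n^*$.

From \eqref{sys} we find
\begin{equation}\label{rho}
\rho_{n,t}=i\rho_n\big[(Q_{n+1}+Q_{n-1})R_n-Q_n(R_{n+1}+R_{n-1})\big],
\end{equation}
so $\rho_n$ vanishes either identically or nowhere while the solution is regular. In particular $\rho_0=1-\delta|Q_0|^2$ keeps its sign. We call the invariant regime $\delta=1$, $|Q_0|>1$ \emph{supercritical}.

The right-hand side of \eqref{snls} is Lipschitz on bounded subsets of $\ell^\infty(\mathbb Z)$. Thus a bounded datum has a unique maximal solution in $\ell^\infty$, defined on an interval $(-t_-,t_+)$. If $t_\pm<\infty$, then $\sup_n|Q_n(t)|\to\infty$ as $t\to\pm t_\pm$.

\section{Double Casoratians in the supercritical regime}\label{sec-3}

\subsection{Solutions of the before-reduction system}

Let $N=m+1\ge1$, let $Z$ be an invertible $2N\times2N$ matrix, and for $C,D\in\mathbb C^{2N}$ set
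\[
\phi=e^{-i\omega(Z)t/2}C,\qquad \psi=e^{i\omega(Z)t/2}D .
\]
We use the determinants
\begin{subequations}\label{FGH}
\begin{align}
F_n&=|Z^n\phi,\dots,Z^{n+m}\phi;\ Z^m\psi,\dots,Z\psi,\psi|,\\
G_n&=|Z^n\phi,\dots,Z^{n+m+1}\phi;\ Z^m\psi,\dots,Z\psi|,\\
H_n&=-|Z^n\phi,\dots,Z^{n+m-1}\phi;\ Z^m\psi,\dots,\psi,Z^{-1}\psi|,
\end{align}
\end{subequations}
and call them \emph{nondegenerate} if no $F_n$ vanishes identically in $t$.

\begin{theorem}[{\cite[Theorem 1]{DLZ}}]\label{th-old}
In the nondegenerate case, $Q_n=G_n/F_n$ and $R_n=H_n/F_n$ solve \eqref{sys} away from their poles, and $\rho_n=F_{n+1}F_{n-1}/F_n^2$.
\end{theorem}

To recover the notation of \cite{DLZ}, choose $A$ with $A^2=Z$ and take $\Phi_n=A^{n-m}\phi$, $\Psi_n=A^{m-n}\psi$ and $p=m$. Then \eqref{FGH} are the Casoratians $f_n,g_n,h_n$ of that paper multiplied by $(\det A)^{n+m}$.

\subsection{Reduction of double Casoratians}

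Only $Z$ appears in \eqref{FGH}, so we constrain $Z$ rather than $A$. Suppose that
\[
ZT=TZ^*,\qquad TT^*=\kappa I,\qquad D=TC^*,\qquad \kappa\in\mathbb R\setminus\{0\}.
\]
Then $\det Z$ is real, $T(Z^j\phi)^*=Z^j\psi$ and $T(Z^j\psi)^*=\kappa Z^j\phi$. Apply the map $v\mapsto Tv^*$ to the columns of $F_{-n}$ and $G_{-n}$. Reverse the order of the columns, which contributes $(-1)^N$, and multiply them by $Z^n$ and $Z^{n-1}$ respectively. This yields
\begin{equation}\label{sym}
(\det T)F_{-n}^*=(-\kappa)^N(\det Z)^{-n}F_n,\qquad
(\det T)G_{-n}^*=(-\kappa)^{N-1}(\det Z)^{1-n}H_n .
\end{equation}
Hence $R_n=-(\kappa/\det Z)\,Q_{-n}^*$. The first relation, taken at $n=0$ and $n=1$, also gives $F_{-1}/F_0=(F_1/F_0)^*/\det Z$. We have obtained the following.

\begin{theorem}\label{th-red}
Let $Z$ and $T$ satisfy
\begin{equation}\label{cons}
ZT=TZ^*,\qquad TT^*=-\delta(\det Z)I ,
\end{equation}
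and let $D=TC^*$. In the nondegenerate case $Q_n=G_n/F_n$ solves \eqref{snls}, and
\begin{equation}\label{sign}
1-\delta|Q_0|^2=\frac{1}{\det Z}\,\frac{|F_1|^2}{|F_0|^2}.
\end{equation}
In particular, on an interval where it is regular, the solution is supercritical if and only if $\det Z<0$.
\end{theorem}

In \cite[Theorem 3]{DLZ}, and likewise in \cite{LWZ}, the first condition in \eqref{cons} is replaced by $AT=TA^*$. This makes $\det A$ real and $\det Z$ positive. So Theorem \ref{th-red} contains the reverse-space solutions of \cite{DLZ}, and by \eqref{sign} none of those is supercritical.

When $\det Z<0$, \eqref{sign} forces $\delta=1$, so $\kappa=-\det Z>0$. Then $v\mapsto\kappa^{-1/2}Tv^*$ is an antilinear involution commuting with $Z$. A change of basis multiplies $F_n,G_n,H_n$ by a common constant, and in a basis of fixed vectors of the involution we have
\begin{equation}\label{normal}
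Z\ \text{real},\qquad \det Z<0,\qquad D=\sqrt{-\det Z}\;C^* .
\end{equation}
Conversely, all data of the form \eqref{normal} satisfy \eqref{cons} with $\delta=1$.

From now on $Z$ has one Jordan block for each eigenvalue, and $C$ is a cyclic vector of $Z$. Almost every $C$ is cyclic and has $F_n(0)\ne0$ for all $n$. Indeed, $F_n(0)$ is a polynomial in $(C,D)$ which is nonzero when $C$ is cyclic and $D=Z^{n+N}C$. Under \eqref{normal} it is therefore a nonzero polynomial in $(\Re C,\Im C)$.

\subsection{Counting the collapses}

Let $x_1<\dots<x_{2k}$ be the real eigenvalues of $Z$ that have odd multiplicity. Since $\det Z<0$, we have $k\geq1$. Define
\begin{equation}\label{Omega}
\Omega=\sum_{j=1}^k\big(\omega(x_{2j})-\omega(x_{2j-1})\big).
\end{equation}
Let $\nu(t)$ be the corank of the matrix whose determinant is $F_0(t)$.

\begin{theorem}\label{th-count}
For every nondegenerate solution given by \eqref{normal} with $C$ cyclic, the following hold.
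\begin{itemize}
\item[(i)] $\Omega\ge4$, with equality only for $k=1$, $x_1=-1$, $x_2=1$.
\item[(ii)] For all real $t_1<t_2$,
\begin{equation}\label{count}
\Big|\sum_{t_1<t\le t_2}\nu(t)-\frac{\Omega}{2\pi}(t_2-t_1)\Big|<3N .
\end{equation}
\item[(iii)] At every real zero of $F_0$ some $Q_n$ has a pole.
\end{itemize}
Consequently the solution is singular somewhere in every closed time interval of length $6\pi N/\Omega$.
\end{theorem}

The proof is given in the Appendix. Note that the rate $\Omega/2\pi\geq 2/\pi$ depends neither on $C$ nor on the nonreal eigenvalues of $Z$.

\subsection{Examples}

For $N=1$ take $Z=\mathrm{Diag}(z_1,z_2)$ with $z_1>0>z_2$. Then
\[
Q_n=\frac{z_1-z_2}{\sqrt{-z_1z_2}\,\big(z_1^{-n}e^{i\xi_1}-z_2^{-n}e^{i\xi_2}\big)},\qquad \xi_j=\omega(z_j)t+\xi_j^{0},\quad \xi_j^0\in\mathbb R .
\]
This is the familiar one-soliton expression, with one of the two values of $\lambda$ imaginary. We have
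\[
|Q_0|=\frac{z_1+|z_2|}{2\sqrt{z_1|z_2|}\;|\sin\frac12(\xi_1-\xi_2)|}\ge1 ,
\]
and $Q_0$ collapses with period $2\pi/\Omega$, where $\Omega=z_1+z_1^{-1}+|z_2|+|z_2|^{-1}$. The solution decays as $|n|\to\infty$ if $z_1>1>|z_2|$ or $z_1<1<|z_2|$. The choice $z_1=1$, $z_2=-1$ attains the least rate $2/\pi$.

\section{Blow-up for general initial data}\label{sec-4}

In this section $\delta=1$. Our main result is the following.

\begin{theorem}\label{th-blow}
Let $L\ge0$ be an integer, and suppose that at $t=0$
\[
|Q_0|>1,\qquad Q_nQ_{-n}^*\ne1\ \ (1\le n\le L),\qquad |Q_n|\le\tfrac1{20}\ \ (|n|>L).
\]
Then the solution of \eqref{snls} blows up in both directions of time, and
\begin{equation}\label{life}
t_\pm\le3L+20+9\log\Gamma,\qquad
\Gamma=\frac{(1+|Q_0|)^2}{\sqrt{|Q_0|^2-1}}\prod_{n=1}^L\frac{(1+\mu_n)^2}{|\rho_n|},
\end{equation}
where $\mu_n=\max(|Q_n|,|Q_{-n}|)$ and all quantities are evaluated at $t=0$.
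\end{theorem}

\begin{corollary}\label{cor}
Every datum with $Q_n\to0$ as $|n|\to\infty$, $|Q_0|>1$ and $Q_nQ_{-n}^*\ne1$ for all $n$ blows up in both directions of time. In particular, the classical defocusing equation blows up from every even datum with $Q_n\to0$, $|Q_0|>1$ and $|Q_n|\ne1$ for all $n$.
\end{corollary}

We regard \eqref{lax-t} as a spectral problem in $t$, as is done for boundary value problems \cite{XF}. The key observation is that at the central site this problem is self-adjoint and has a definite weight. We then use three standard tools: Weyl discs for canonical systems \cite{Remling}, exponential estimates of local Borg-Marchenko type \cite{GS}, and subharmonicity of growth exponents \cite{CS}. All the estimates needed are proved below.

Throughout, $z$ lies in the upper half-plane $\mathbb C^+$ and $\lambda=\sqrt z$ in the first quadrant. We write $\Lambda=\max(|\lambda|,|\lambda|^{-1})$, and $\|\cdot\|$ is the maximum norm on $\mathbb C^2$.

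\subsection{The time problem at the central site}

Put $u=Q_0$ and $\sigma=\sqrt{|u|^2-1}>0$. For a solution of \eqref{lax} introduce
\[
Y=(x,y)^T=(\theta_{1,1},\,\sigma\theta_{2,0})^T .
\]
By \eqref{lax-n} at $n=0$,
\begin{equation}\label{coord}
\Theta_0=\Big(\frac{\sigma x-uy}{\sigma\lambda},\ \frac y\sigma\Big)^T,\qquad
\Theta_1=\Big(x,\ \frac{u^*x-\sigma y}{\lambda}\Big)^T .
\end{equation}
Insert these in the first row of \eqref{lax-t} at $n=1$ and in its second row at $n=0$. Use $R_0=u^*$, $R_{-1}=Q_1^*$, and $\sigma_t/\sigma=-\Im\big((Q_1+Q_{-1})u^*\big)$, which follows from \eqref{rho}. With the real quantity $\gamma=\Re\big(u^*(Q_{-1}-Q_1)\big)$ we get
\begin{align*}
ix_t&=(\omega/2-|u|^2/z)\,x-\sigma(Q_1-u/z)\,y,\\
iy_t&=\sigma(Q_1^*-u^*/z)\,x-(\omega/2-|u|^2/z-\gamma)\,y .
\end{align*}
That is, with $J=\mathrm{Diag}(1,-1)$,
\begin{equation}\label{can}
iY_t=J\mathcal HY,\qquad
\mathcal H=\frac z2I-\frac1{2z}\begin{pmatrix}|u|^2+\sigma^2&-2\sigma u\\-2\sigma u^*&|u|^2+\sigma^2\end{pmatrix}
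-\begin{pmatrix}1&\sigma Q_1\\ \sigma Q_1^*&1+\gamma\end{pmatrix}.
\end{equation}
Since $\tr(J\mathcal H)=\gamma$ is real, the determinant of two solutions has constant modulus. Moreover, the quantity
\[
\mathcal J=|x|^2-|y|^2=|u^*x-\sigma y|^2-|\sigma x-uy|^2
\]
satisfies
\begin{equation}\label{mono}
\mathcal J_t=\Im z\,\big(|x|^2+|y|^2\big)+\Im(-1/z)\big(|u^*x-\sigma y|^2+|\sigma x-uy|^2\big)\ \ge\ \chi|\mathcal J|,
\end{equation}
where $\chi=\Im(z-1/z)>0$. Therefore, for $\tau>0$,
\begin{equation}\label{back}
\mathcal J(\tau)<0\quad\Longrightarrow\quad |y(0)|^2\ge-\mathcal J(0)\ge-e^{\chi\tau}\mathcal J(\tau).
\end{equation}

\begin{lemma}\label{lem-s}
Let a supercritical solution exist in $\ell^\infty$ on $[0,\tau]$. Then there are a holomorphic function $s$ on $\mathbb C^+$ with $|s|<1$ and constants $c,\Lambda_0$ with the following property. If $\Lambda\ge\Lambda_0$, and $(\h\Theta_n)_{n\ge1}$ is a bounded solution of \eqref{lax-n} at $t=0$ whose coordinates in \eqref{coord} are $(\h x,\h y)$, then
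\begin{equation}\label{close}
|\h x-s(z)\h y|\le c\,|\h y|\,e^{-\chi\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y^\circ$ solve \eqref{can} with $Y^\circ(\tau)=(0,1)^T$. By \eqref{back}, $|y^\circ(0)|\ge e^{\chi\tau/2}$, and $s=x^\circ(0)/y^\circ(0)$ is holomorphic on $\mathbb C^+$ with $|s|<1$.

Let $\h\Theta_1\neq0$, and evolve each $\h\Theta_n$ by \eqref{lax-t}. By compatibility, \eqref{lax-n} continues to hold. The $W_n$ are bounded uniformly in $n$ and $t$, so the sequence is still bounded at $t=\tau$. Put $\mu=\sup_n|Q_n(\tau)|$ and consider the time $t=\tau$.

Suppose that $|\lambda|\ge2\mu+2$. If $|\h\theta_{1,n}|\ge|\h\theta_{2,n}|$, then
\[
|\h\theta_{1,n+1}|\ge(\mu+2)|\h\theta_{1,n}|,\qquad |\h\theta_{2,n+1}|\le(\mu+1)|\h\theta_{1,n}| .
\]
The inequality thus propagates in $n$ and forces exponential growth. Hence $|\h\theta_{1,1}|<|\h\theta_{2,1}|$. In the same way $|\h\theta_{2,1}|<|\h\theta_{1,1}|$ if $|\lambda|^{-1}\ge2\mu+2$. For large $\Lambda$, \eqref{coord} gives in both cases
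\[
|\h x(\tau)|<\frac{\sigma(\tau)}{\big||\lambda|-|u(\tau)|\big|}\,|\h y(\tau)| .
\]
Since $\sigma<|u|$, there are $\Lambda_0$ and $\varkappa<1$ such that $|\h x(\tau)|<\varkappa|\h y(\tau)|$ whenever $\Lambda\ge\Lambda_0$. With $c^2=\varkappa^2/(1-\varkappa^2)$, \eqref{back} gives
\[
|\h x(\tau)|^2\le-c^2\h{\mathcal J}(\tau)\le c^2e^{-\chi\tau}|\h y(0)|^2 .
\]
Comparing $|\det(\h Y,Y^\circ)|$ at $t=0$ and $t=\tau$, we have $|y^\circ(0)|\,|\h x(0)-s\h y(0)|=|\h x(\tau)|$. This proves \eqref{close}.
\end{proof}

\subsection{Proof of Theorem \ref{th-blow}}

The map $Q_n(t)\mapsto Q_n(-t)^*$ preserves \eqref{snls}, the hypotheses and $\Gamma$, so it suffices to bound $t_+$. Fix $0<\tau<t_+$ and let $s$ be given by Lemma \ref{lem-s}. From now on all potentials are taken at $t=0$, and
\[
\varepsilon=\tfrac1{20},\qquad r=(1-\varepsilon)^{-2},\qquad \vartheta=r(1+\varepsilon).
\]
Let $\Theta_n(z)$, $n\geq1$, be the solution of \eqref{lax-n} with coordinates $(x,y)=(s(z),1)$. It is holomorphic on all of $\mathbb C^+$. Since $\|M_n\|\le\Lambda(1+\mu_n)$ and $|u|+\sigma\le2(1+|u|)$,
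\begin{equation}\label{K}
\|\Theta_{L+1}\|\le K\Lambda^{L+1},\qquad K=2(1+|u|)\prod_{n=1}^L(1+\mu_n).
\end{equation}
We show that for about $\tau$ further steps $\Theta_n$ decays on both sides of the unit circle. It cannot decay on the circle itself, and subharmonicity turns this into a bound for $\tau$.

\medskip\noindent\emph{Step 1. Decaying solutions on the tail.}
Let $|z|>r$. Then $\Lambda^{-1}+\varepsilon<1<\Lambda-\varepsilon$, so for $n>L$ the map
\[
\mathcal M_n(v)=\frac{v/\lambda-Q_n}{\lambda-R_nv}
\]
sends the closed unit disc into itself. Apply Montel's theorem and a diagonal argument to the functions $\mathcal M_n\circ\dots\circ\mathcal M_{n+j}(0)$ as $j\to\infty$. We obtain holomorphic functions $v_n$ with $|v_n|\le1$ and $v_n=\mathcal M_n(v_{n+1})$.

The last relation says that $M_n(v_n,1)^T$ is parallel to $(v_{n+1},1)^T$. So the solution of \eqref{lax-n} with $\h\Theta_{L+1}=(v_{L+1},1)^T$ satisfies
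\begin{equation}\label{tail}
\|\h\Theta_{L+1+j}\|\le(\Lambda^{-1}+\varepsilon)^j,\qquad j\ge0 .
\end{equation}
For $|z|<1/r$ we exchange the two components, together with $\lambda\leftrightarrow1/\lambda$ and $Q\leftrightarrow R$. This gives a holomorphic solution obeying \eqref{tail} with $\h\Theta_{L+1}=(1,v)^T$, $|v|\le1$. In both cases $\h\Theta_n$ extends back to $n=1$, because $\det M_n=\rho_n\ne0$.

\medskip\noindent\emph{Step 2. An estimate which depends only on the initial datum.}
Put $w=z$ if $|z|>r$ and $w=-1/z$ if $|z|<1/r$. In either case $w$ ranges over $\mathcal D=\{w\in\mathbb C^+:|w|>r\}$, and $|w|=\Lambda^2$. The function
\[
E=\det(\Theta_{L+1},\h\Theta_{L+1})=\frac\sigma\lambda\,(\h x-s\h y)\prod_{n=1}^L\rho_n
\]
is holomorphic on $\mathcal D$, and $|E|\le2K\Lambda^{L+1}$ by \eqref{K}. Also $\h y$ grows at most like a power of $|w|$, since $\h\Theta_1=M_1^{-1}\cdots M_L^{-1}\h\Theta_{L+1}$. By \eqref{close} and the inequality $\chi\ge\Im(w+r^2/w)$, the function
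\[
E\,w^{-(L+1)/2}\,e^{-i\tau(w+r^2/w)}
\]
has at most polynomial growth on $\mathcal D$. The map $w\mapsto w+r^2/w$ takes $\mathcal D$ conformally onto $\mathbb C^+$, so at each finite boundary point the upper limit of the modulus of this function is at most $2K$. The Phragm\'en-Lindel\"of principle now gives
\begin{equation}\label{E}
|E|\le2K\Lambda^{L+1}e^{-\tau\Im(w+r^2/w)}\qquad\text{on }\mathcal D .
\end{equation}
The constants $c$ and $\Lambda_0$, which depend on the solution at time $\tau$, have disappeared.

\medskip\noindent\emph{Step 3. Decay along a contour round $z=i$.}
Let $j=\lfloor\tau\rfloor$ and $z=ie^\zeta$. The disc $|\zeta|\le1$ is mapped into $\mathbb C^+$, and $\Lambda^2=e^{b}$ with $b=|\Re\zeta|$. We claim that on $|\zeta|=1$
\begin{equation}\label{claim}
\|\Theta_{L+1+j}\|\le3K\Lambda^{L+1}(\vartheta/\Lambda)^j .
\end{equation}
If $\Lambda^2\le r$, this follows from \eqref{K} and from $\|M_n\|\le\Lambda+\varepsilon\le\vartheta/\Lambda$ for $n>L$.

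If $\Lambda^2>r$, write $\Theta_{L+1}$ as one of its own components times $\h\Theta_{L+1}$, plus $\pm E$ times a coordinate vector. By \eqref{tail},
\[
\|\Theta_{L+1+j}\|\le K\Lambda^{L+1}(\Lambda^{-1}+\varepsilon)^j+|E|(\Lambda+\varepsilon)^j .
\]
In the first term, $\Lambda^{-1}+\varepsilon\le(1+\varepsilon\sqrt e)/\Lambda\le\vartheta/\Lambda$. For the second term, $2\cos1>1$ gives
\[
\Im(w+r^2/w)=2r\sinh(b-\log r)\cos(\Im\zeta)\ge b-\log r .
\]
Then \eqref{E} yields $|E|\le2K\Lambda^{L+1}(r/\Lambda^2)^j$, and \eqref{claim} follows.

\medskip\noindent\emph{Step 4. Comparison at $z=i$.}
The function $\log\|\Theta_{L+1+j}\|$ is subharmonic in $\zeta$, and the mean of $\log\Lambda$ over $|\zeta|=1$ is $1/\pi$. Therefore
\begin{equation}\label{up}
\log\|\Theta_{L+1+j}(i)\|\le\log(3K)+\frac{L+1-j}\pi+j\log\vartheta .
\end{equation}
At $z=i$ we have $|\lambda|=1$. From $\sigma\le|u||s|+|u^*s-\sigma|$ and \eqref{coord} we get $\|\Theta_1\|\ge\sigma/(1+|u|)$. Moreover $\|M_n^{-1}\|\le(1+\mu_n)/|\rho_n|$ for $1\le n\le L$, and $\|M_n\Theta\|\ge(1-\varepsilon)\|\Theta\|$ for $n>L$. Thus
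\begin{equation}\label{low}
\|\Theta_{L+1+j}(i)\|\ge(1-\varepsilon)^j\,\frac{\sigma}{1+|u|}\prod_{n=1}^L\frac{|\rho_n|}{1+\mu_n}.
\end{equation}
Combining \eqref{up} and \eqref{low},
\[
j\Big(\frac1\pi-\log\frac{1+\varepsilon}{(1-\varepsilon)^3}\Big)\le\frac{L+1}\pi+\log(6\Gamma).
\]
The bracket exceeds $0.318-0.203>1/9$. Since $\tau<j+1$ and $9/\pi+9\log6+1<20$, we obtain $\tau<3L+20+9\log\Gamma$. Letting $\tau\to t_+$ completes the proof.\qed

\subsection{Remarks on the hypotheses}\label{sec-4-3}

None of the three hypotheses can be dropped, as even data already show.
\begin{itemize}
\item Even data with $\sup_n|Q_n|\le1$ give global solutions \cite[Theorem 2]{HKMMP}. So the threshold $|Q_0|>1$ is sharp.
\item The plane wave $Q_n=ae^{2i|a|^2t}$ with $|a|>1$ is supercritical and global. So some condition on the tail is needed.
\item Take $Q_0=-2i$, $Q_{\pm1}=1$ and $Q_n=0$ otherwise, so that $\rho_1=0$. Then $Q_{\pm1}=e^{2it}$ and $Q_0=-ie^{2it}\coth(2t+t_0)$ with $\coth t_0=2$. The other sites stay in the unit disc by \eqref{rho}, so $t_+=\infty$. Solutions of this kind appear in \cite{HKMMP}.
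\end{itemize}

The logarithm in \eqref{life} has the right order. Take $1<|Q_0|<2$ and $Q_n=0$ otherwise. The solution is even and $|Q_n|<1$ for $n\ne0$, so \eqref{rho} gives $|\rho_{0,t}|\le8|\rho_0|$ as long as $|Q_0|\le2$. Hence
\[
\frac18\log\frac3{|Q_0(0)|^2-1}\ \le\ t_\pm\ \le\ 20+9\log\frac9{\sqrt{|Q_0(0)|^2-1}} .
\]

We must point out a disagreement with the preprint \cite{Hennig}. For the classical equation, put $p=\Im\big((Q_1+Q_{-1})Q_0^*\big)$. Theorem 1.2(ii) of that preprint asserts global existence when $|Q_0|>1>|Q_{\pm1}|$, $p>0$ and $p>-p_t$ at $t=0$. The even datum $Q_0=1+\eta$, $Q_{\pm1}=i(1-\eta)$, $Q_n=0$ otherwise, has $p=2(1-\eta^2)$ and $p_t=O(\eta)$. It meets these conditions for small $\eta>0$, yet it blows up by Corollary \ref{cor}. That criterion therefore cannot hold as stated.

\section{Conclusion}\label{sec-5}

Placing the reverse-space constraint on $A^2$ instead of $A$ enlarges the family of reduced double Casoratians, and the sign of $\det A^2$ determines the regime in which a solution lies. In the supercritical regime the central determinant vanishes at the exact rate $\Omega/2\pi\ge2/\pi$. All localized supercritical data with $\rho_n\neq0$ blow up as well, within the time \eqref{life}.

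Several questions remain. The constant $1/20$ is not claimed to be optimal. Theorem \ref{th-count} counts the zeros of $F_0$, and for special parameters other sites may contribute further singular times. It would also be interesting to know whether a law like \eqref{count} holds for general data continued past their first blow-up. Our arguments use the fixed site of the reflection, and they do not apply to the reverse-time and reverse space-time equations.

\appendix
\section{Proof of Theorem \ref{th-count}}

Let $\Pi(z)=\det(zI-Z)$. This is a real monic polynomial of degree $2N$ with $\Pi(0)<0$.

\medskip\noindent\emph{Proof of (i).}
Let $\mathcal E=\bigcup_j(x_{2j-1},x_{2j})$. Apart from finitely many points, this is the set where $\Pi<0$, and it contains $0$. Integrating over each component, we find
\[
\Omega=\int_{\mathcal E}dx+\int_{\mathbb R\setminus\mathcal E}\frac{dx}{x^2}\ \ge\ \int_{\mathbb R}\min(1,x^{-2})\,dx=4 .
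\]
Equality holds only for $\mathcal E=(-1,1)$.

\medskip\noindent\emph{Algebraic setting.}
Let $\mathcal A=\mathbb C[z]/(\Pi)$, in which $z$ is invertible, and write $P^\#(z)=P(z^*)^*$. Let $\mathcal P\subset\mathcal A$ consist of the polynomials of degree less than $N$. Since $C$ is cyclic, $C^*=B_0(Z)C$ for a unique $B_0\in\mathcal A$. Conjugating this relation gives $B_0B_0^\#=1$. Put $B(t)=e^{i\omega t}B_0$. For real $t$ we have $BB^\#=1$ and $\psi=\sqrt{-\det Z}\,B(Z)\phi$.

The isomorphism $P\mapsto P(Z)\phi$ maps $z^n\mathcal P$ and $B\mathcal P$ onto the spans of the two groups of columns of $F_n$. So the matrix of $F_n$ has corank $\dim(z^n\mathcal P\cap B\mathcal P)$. In particular,
\begin{equation}\label{nu}
\nu(t)=\dim\big(\mathcal P\cap B(t)\mathcal P\big).
\end{equation}

\medskip\noindent\emph{Proof of (ii).}
We count intersections of a monotone path of Lagrangian subspaces, as in the Sturm theory of \cite{Arnold}. Equip $\mathcal A$ with Hermite's nondegenerate Hermitian form
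\[
\langle P,S\rangle=\sum_{\Pi(a)=0}\Res_{z=a}\frac{PS^\#}{\Pi}.
\]
Multiplication by $B(t)$ preserves this form. The residue theorem shows that $\mathcal P$ is isotropic, and that for $P=\sum_{j<N}p_jz^j$
\begin{equation}\label{pos}
\langle\omega P,P\rangle=|p_{N-1}|^2-\frac{|p_0|^2}{\Pi(0)}\ \ge\ 0 .
\end{equation}
This is where the condition $\det Z<0$ is essential.

As $\mathcal P$ is isotropic of dimension $N$, we can identify $\mathcal A$ with $\mathbb C^N\oplus\mathbb C^N$ so that the form is $|v_1|^2-|v_2|^2$ and $\mathcal P=\{(v,v)\}$. Write multiplication by $B(t)$ as a block matrix $(B_{ab})$, and set
\[
X_1=B_{11}+B_{12},\qquad X_2=B_{21}+B_{22}.
\]
Then $B\mathcal P=\{(X_1v,X_2v)\}$ is isotropic of dimension $N$. So $X_1$ and $X_2$ are invertible and $U=X_1X_2^{-1}$ is unitary. By \eqref{nu}, $\nu(t)=\dim\ker(U(t)-I)$. For $P=(v,v)$ we have
\[
i\langle\omega P,P\rangle=\langle B_tP,BP\rangle=v^\dagger\big(X_1^\dagger X_{1,t}-X_2^\dagger X_{2,t}\big)v=(X_2v)^\dagger\,U^\dagger U_t\,(X_2v).
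\]
Thus $-iU^\dagger U_t\ge0$ by \eqref{pos}.

The family $U(t)$ is analytic and unitary, so it has analytic eigenphases \cite[Ch.~II, \S6]{Kato}, and by the last inequality they are nondecreasing. Each is therefore constant or strictly increasing. None is identically in $2\pi\mathbb Z$, because $F_0\not\equiv0$. Denoting increments over $[t_1,t_2]$ by $\Delta$, we conclude that
\begin{equation}\label{wind}
\Big|\sum_{t_1<t\le t_2}\nu(t)-\frac1{2\pi}\Delta\arg\det U\Big|<N .
\end{equation}

It remains to estimate the argument. Put $\Pi_+=\prod_j(z-x_{2j})$ and $\Pi_-=\prod_j(z-x_{2j-1})$. The quotient $\Pi/(\Pi_+\Pi_-)$ is nonnegative on $\mathbb R$, so $\Pi=SS^\#\Pi_+\Pi_-$ for a monic polynomial $S$ of degree $N-k$. Let $\mathcal I_\pm\subset\mathcal A$ be the ideal generated by $S\Pi_\mp$. It has dimension $N$, and
\[
\langle S\Pi_\mp P,S\Pi_\mp P\rangle=\sum_{\Pi_\pm(a)=0}|P(a)|^2\,\frac{\Pi_\mp(a)}{\Pi_\pm'(a)} .
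\]
Since the roots of $\Pi_+$ and $\Pi_-$ interlace, the form is nonnegative on $\mathcal I_+$ and nonpositive on $\mathcal I_-$. Hence $\mathcal I_+=\{(v,K_+v)\}$ and $\mathcal I_-=\{(K_-v,v)\}$ with constant contractions $K_\pm$. Multiplication by $z$ on $\mathcal I_\pm$ has characteristic polynomial $S^\#\Pi_\pm$. So the traces $\Omega_\pm$ of multiplication by $\omega$ on $\mathcal I_\pm$ satisfy $\Omega_+-\Omega_-=\Omega$.

Because $\mathcal I_+$ is invariant under $B(t)$,
\[
\det(B_{11}+B_{12}K_+)=\mathrm{const}\cdot e^{i\Omega_+t}.
\]
Preservation of the form gives $B_{11}B_{11}^\dagger-B_{12}B_{12}^\dagger=I$, so $V=B_{11}^{-1}B_{12}$ is a strict contraction. The eigenvalues of $I+V$ and of $I+VK_+$ then lie in the open right half-plane. Consequently
\[
\frac{\det X_1}{\det(B_{11}+B_{12}K_+)}=\frac{\det(I+V)}{\det(I+VK_+)}
\]
has a continuous argument with values in $(-N\pi,N\pi)$, and
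\[
\big|\Delta\arg\det X_1-(t_2-t_1)\Re\Omega_+\big|<2N\pi .
\]
The same reasoning applies to $X_2$ and $\Omega_-$. Hence $|\Delta\arg\det U-\Omega(t_2-t_1)|<4N\pi$, and together with \eqref{wind} this proves \eqref{count}.

\medskip\noindent\emph{Proof of (iii).}
Suppose that $F_0(t_0)=0$ for a real $t_0$ at which no $Q_n$ has a pole. Then no $R_n$ has a pole there either. The function $\rho_n=F_{n+1}F_{n-1}/F_n^2$ is not identically zero, so \eqref{rho} gives $\rho_n(t_0)\ne0$. The order of vanishing of $F_n$ at $t_0$ is therefore an affine function of $n\in\mathbb Z$. Being nonnegative, it is constant, and so every $F_n$ vanishes at $t_0$.

For each $n$ there are then nonzero $P_n,S_n\in\mathcal P$ with $z^nP_n=B(t_0)S_n$ in $\mathcal A$. Cross-multiplying two consecutive relations and cancelling invertible factors gives $zP_{n+1}S_n=P_nS_{n+1}$ in $\mathcal A$. Both sides have degree less than $2N$, so this is an identity of polynomials. It follows that $P_n/S_n=z^{-n}P_0/S_0$ for all $n$. For large $n$ this is impossible, since $\deg S_n<N$.\qed

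\begin{thebibliography}{99}
\bibitem{AM13} M.J. Ablowitz, Z.H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, Phys. Rev. Lett. 110 (2013) 064105.
\bibitem{AM14} M.J. Ablowitz, Z.H. Musslimani, Integrable discrete PT symmetric model, Phys. Rev. E 90 (2014) 032912.
\bibitem{GMS} G.G. Grahovski, A.J. Mohammed, H. Susanto, Nonlocal reductions of the Ablowitz-Ladik equation, Theor. Math. Phys. 197 (2018) 1412--1429.
\bibitem{ALM} M.J. Ablowitz, X.D. Luo, Z.H. Musslimani, Discrete nonlocal nonlinear Schr\"odinger systems: integrability, inverse scattering and solitons, Nonlinearity 33 (2020) 3653--3707.
\bibitem{XX} C. Xu, T. Xu, Inverse scattering theory for the discrete PT-symmetric nonlocal nonlinear Schr\"odinger equation under arbitrarily large nonzero boundary conditions, arXiv:2603.29302.
\bibitem{DLZ} X. Deng, S.Y. Lou, D.J. Zhang, Bilinearisation-reduction approach to the nonlocal discrete nonlinear Schr\"odinger equations, Appl. Math. Comput. 332 (2018) 477--483; arXiv:1707.07253.
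\bibitem{LWZ} S.M. Liu, J. Wang, D.J. Zhang, Solutions to integrable space-time shifted nonlocal equations, arXiv:2107.04183.
\bibitem{DCCZ} X. Deng, K. Chen, H.Y. Chen, D.J. Zhang, The integrable semi-discrete nonlinear Schr\"odinger equations with nonzero backgrounds: Bilinearization-reduction approach, arXiv:2409.01063.
\bibitem{Genoud} F. Genoud, Instability of an integrable nonlocal NLS, arXiv:1612.03139.
\bibitem{RS} Y. Rybalko, D. Shepelsky, Global conservative solutions of the nonlocal NLS equation beyond blow-up, arXiv:2209.11261.
\bibitem{HKMMP} D. Hennig, N.I. Karachalios, D. Mantzavinos, D. Mitsotakis, B. Prinari, Blow-up for the integrable defocusing Ablowitz-Ladik equation, arXiv:2610.02358.
\bibitem{Hennig} D. Hennig, Existence of finite-time blow-up and global solutions of the defocusing Ablowitz-Ladik equation, arXiv:2612.26122.
\bibitem{AL} M.J. Ablowitz, J.F. Ladik, Nonlinear differential-difference equations and Fourier analysis, J. Math. Phys. 17 (1976) 1011--1018.
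\bibitem{XF} B. Xia, A.S. Fokas, Initial-boundary value problems associated with the Ablowitz-Ladik system, arXiv:1703.01687.
\bibitem{Remling} C. Remling, Spectral Theory of Canonical Systems, De Gruyter, Berlin, 2018.
\bibitem{GS} F. Gesztesy, B. Simon, On local Borg-Marchenko uniqueness results, Commun. Math. Phys. 211 (2000) 273--287.
\bibitem{CS} W. Craig, B. Simon, Subharmonicity of the Lyaponov index, Duke Math. J. 50 (1983) 551--560.
\bibitem{Arnold} V.I. Arnold, The Sturm theorems and symplectic geometry, Funct. Anal. Appl. 19 (1985) 251--259.
\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, Berlin, 1976.
\end{thebibliography}

\end{document}
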